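\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
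\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\zp}{\zeta_{\mathrm{pr}}}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Arakelov--Milnor inequalities for arbitrary Higgs bundles]{Arakelov--Milnor inequalities for arbitrary Higgs bundles in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Toledo invariant of a Hodge bundle is a multiple of its energy. We extend it to all polystable Higgs bundles with vanishing Chern classes on a smooth projective variety, by subtracting from the energy the contribution of the eigenvalues of the Higgs field. We prove that, on each connected component of the moduli space, this energy defect takes its extreme values at variations of Hodge structure. This yields an Arakelov--Milnor inequality for all such Higgs bundles, all semisimple groups and all dimensions, with optimal constant and a description of the equality case. Over a curve we refine the inequality according to the Jordan type of the Higgs field, and we find the exact maximum for every real form and every topological type.
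\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected complex semisimple Lie group with Lie algebra $\fg$ and Killing form $B$. The polystable $G$-Higgs bundles which are unchanged by rescaling the Higgs field are the Hodge bundles, that is, those coming from complex variations of Hodge structure \cite{Si1}. On a curve of genus $g\geq2$, Biquard, Collier, Garc\'ia-Prada and Toledo \cite{BCGT} attached to a Hodge bundle $(E,\varphi)$ a Toledo invariant $\tau$ and a Toledo rank $\rk_T$. They proved the Arakelov--Milnor inequality
\begin{equation}\label{AM}
|\tau(E,\varphi)|\leq \rk_T(\varphi)(2g-2),
\end{equation}
and described the maximal Hodge bundles. In this paper we drop both the assumption that $(E,\varphi)$ is a Hodge bundle and the assumption that the base is a curve.

Let $X$ be a connected smooth complex projective variety of dimension $n$, of genus at least $2$ if $n=1$. Fix an ample class $H$ and a K\"ahler form $\omega$ representing it. Let $\cM(X)$ be the moduli space of polystable $G$-Higgs bundles on $X$ with vanishing rational Chern classes. Each $(E,\varphi)\in\cM(X)$ carries a harmonic metric and corresponds to a reductive representation $\rho:\pi_1(X)\to G$. The eigenvalues $\lambda_j$ of $\ad\varphi$ are multivalued holomorphic $1$-forms. We set
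\[
\cE=\frac i{2\pi}\int_XB(\varphi\wedge\varphi^*)\wedge\omega^{n-1},\qquad
\sigma=\frac i{2\pi}\int_X\sum_j\lambda_j\wedge\bar\lambda_j\wedge\omega^{n-1},\qquad
\delta=\cE-\sigma,
\]
and call $\delta$ the {\bf energy defect}. The energy $\cE$ is a proper function on $\cM(X)$, while $\sigma$ only depends on the characteristic polynomial of $\varphi$. For a Hodge bundle $\sigma=0$. If moreover $n=1$, then $|\tau|=B(\gamma,\gamma)\delta$, where $B(\gamma,\gamma)$ is the normalizing constant of \cite{BCGT}. So $\delta$ extends the Toledo invariant to the whole moduli space. Away from the Hodge bundles it is in general no longer a topological invariant.

Let $\zp$ be the element of a Cartan subalgebra on which all simple roots equal $1$, and put $R=B(\zp,\zp)$. Let $\mu$ be the largest $H$-slope of a nonzero subsheaf of $\Omega^1_X$.

\begin{theoremA}[Theorems \ref{thm:dim} and \ref{thm:rigdim}]
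Every $(E,\varphi)\in\cM(X)$ satisfies
\[
0\leq\delta(E,\varphi)\leq R\max(\mu,0).
\]
Suppose that $G$ is simple and $\mu>0$. Then $\delta=R\mu$ if and only if, up to conjugation, $\Ad\circ\rho$ factors through a principal $\PSL_2\R$ and has an equivariant holomorphic map $f:\widetilde X\to\HH^2$ such that $f^*K_{\HH^2}$ descends to a line bundle of degree $\mu$ on $X$.
\end{theoremA}

The bound is attained for every $G$ and every $n$, for example on the $n$-th power of a curve with its canonical polarization. We deduce it from a maximum principle. Simpson showed that every reductive representation can be deformed to a variation of Hodge structure \cite{Si1}. We show that this can be done so as to raise the defect, and also so as to lower it.

\begin{theoremB}[Corollary \ref{cor:max}]
Every connected component of $\cM(X)$ contains Hodge bundles $q_-$ and $q_+$ such that $\delta(q_-)\leq\delta\leq\delta(q_+)$ on the whole component.
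\end{theoremB}

Thus any bound for $\delta$ on the Hodge bundles of a component holds on the whole component. Nothing is assumed about the singularities of $\cM(X)$ or of the spectral cover.

Over a curve we also recover the dependence of \eqref{AM} on the Higgs field. For an $\fsl_2$-triple $\{f,h,e\}$ put $r(e)=B(h,h)/4$, so that $\rk_T(e)=B(\gamma,\gamma)r(e)$. In \S\ref{sec:adapted} we extend $r$ from the nilpotent cone to a function $\rk:\fg\to[0,R]$. We write $\rk(\varphi)$ for its value on $\varphi$ at a general point. For Hodge bundles, the following inequality is exactly \eqref{AM}.

\begin{theoremC}[Theorems \ref{thm:curve} and \ref{thm:rigcurve}]
A polystable $G$-Higgs bundle on a curve of genus $g\geq2$ satisfies
\[
\delta(E,\varphi)\leq\rk(\varphi)(2g-2).
\]
If $\varphi\neq0$, equality holds if and only if $\rho$ is the product of (a lift of) the uniformizing representation, with values in a three-dimensional subgroup of $G$, and a representation into a compact group centralizing that subgroup.
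\end{theoremC}

Theorems B and C give the exact maximum in two further situations.

\begin{theoremD}[Corollary \ref{cor:real} and Theorem \ref{thm:type}]
Let $X$ be a curve of genus $g\geq2$.
\begin{enumerate}
\item On reductive representations into a real form $G^\R$, the maximum of $\delta$ is $B(\zeta_\R,\zeta_\R)(2g-2)$, where all simple restricted roots equal $1$ on $\zeta_\R$.
\item Let $G$ be simple and $c\in\pi_1(G)$. On Higgs bundles of topological type $c$, the maximum of $\delta$ is $R(2g-2)-B(\zp,\varpi_c)$, where $\varpi_c$ is the minuscule or zero dominant cocharacter of class $c$.
\end{enumerate}
\end{theoremD}

\begin{example}\label{ex:sl}
All statements are homogeneous in $B$, so for $\fsl_l\C$ we may use the trace form. If the invariant factors of $x$ have degrees $l_1,l_2,\dots$, then $\rk(x)=\sum_i(l_i^3-l_i)/12$. For $G=\mathrm{PGL}_l\C$ and degree $k$ with $0\leq k<l$, the maximum of $\delta$ is
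\[
\tfrac16(l^3-l)(g-1)-\tfrac12k(l-k).
\]
\end{example}

Several special cases and related results are known. For $\PSL_2$ on a curve, the comparison of the energy with the norm of the Hopf differential goes back to Wolf and Minsky \cite{Wo,Mi}. For $\mathrm{SL}_l\C$ on a curve, Li proved sharp bounds for nilpotent Higgs fields \cite{Li}, and Dai and Li treated some other Hitchin fibres, notably those of $l$-Fuchsian representations \cite{DL}. For general Higgs fields there are local and asymptotic estimates \cite{Si1,Mo,SS}. Garc\'ia-Prada and Gonz\'alez extended the topological inequality \eqref{AM} to a class of cyclic Higgs bundles \cite{GG}. In higher dimension there are Arakelov inequalities for variations of Hodge structure, see for example \cite{MVZ,CGT,Ball}, and Milnor--Wood inequalities for Hermitian groups \cite{KM}.

The proof of Theorem C builds on the use of relative invariants in \cite{BCGT}. We replace the relative invariant by a covariant which stays polynomial when eigenvalues collide. The proof of Theorem B is of a different kind. It uses the hyperk\"ahler structure to show that the maximum of $\cE$ on a Hitchin fibre is a convex function of $|t|^2$ when the fibre is rescaled by $t\in\C^*$.

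\begin{remark}
Let $e$ be a general nilpotent element in the closure of $\C^*\cdot\Ad(G)x$. Then $\rk(x)\geq r(e)$, with equality for nilpotent $x$ and for all $x\in\fsl_l\C$. For the remaining Jordan types we do not prove that $\rk(x)$ can be replaced by $r(e)$ in Theorem C. The optimality of Theorems A and D does not depend on this.
\end{remark}

\section{Adapted gradings and the Toledo rank}

We write $gx$ for $\Ad_gx$, and $G^x$, $\fg^x$ for centralizers. A maximal compact subgroup $U<G$ defines an adjoint $x^*$ and a norm $|x|^2=B(x,x^*)$. Let $|x|_\spn^2$ be the sum of the squared moduli of the eigenvalues of $\ad x$. For standard facts on $\fsl_2$-triples we refer to \cite{CM}.

\subsection{Gradings}
By a {\bf grading} we mean a semisimple element $\zeta\in\fg$ such that $\ad\zeta$ has rational eigenvalues. Its eigenspaces are denoted by $\fg_j$. Let $\fc$ be the centralizer of $\bigoplus_{|j|<1}\fg_j$; it lies in the centre of $\fg_0$. Put
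\[
\fp=\bigoplus_{j\geq0}\fg_j,\qquad \fu=\bigoplus_{j\geq1}\fg_j,\qquad \fq=\fc\oplus\fu,
\]
and let $P$ be the parabolic subgroup with Lie algebra $\fp$. Note that $[\fp,\fq]\subset\fu$. Replacing $\zeta$ by a $P$-conjugate changes neither $\fp$, $\fu$, $\fq$ nor the character $B(\zeta,\cdot)$ of $\fp$. Exactly one $P$-conjugate of $\zeta$ is Hermitian, that is, equal to its adjoint.

For a sufficiently divisible $N>0$ there is an irreducible $G$-module $V$ with a line $\C v$, with stabilizer $P$, on which $\fp$ acts by $NB(\zeta,\cdot)$. If $\zeta$ is Hermitian and $v$ is a unit vector for a $U$-invariant inner product, then
\begin{equation}\label{weight}
\langle yv,v\rangle=NB(\zeta,y)\qquad\text{for all }y\in\fg.
\end{equation}

Suppose that $\zeta$ is Hermitian and $x=\sum x_j\in\fq$. Then $x_0$ commutes with $x_0^*$, and $\ad x$ has the same eigenvalues as $\ad x_0$. Hence $|x|_\spn=|x_0|$ and
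\begin{equation}\label{point}
|x|^2-|x|_\spn^2=\sum_{j\geq1}|x_j|^2\leq\sum_{j\geq1}j|x_j|^2=B(\zeta,[x,x^*]).
\end{equation}
For $\zeta=\zp$ the space $\fq$ is a Borel subalgebra. So every $x\in\fg$ satisfies
\begin{equation}\label{henrici}
0\leq|x|^2-|x|_\spn^2\leq\sqrt R\,|[x,x^*]|.
\end{equation}
For matrices this argument is due to Henrici \cite{He}.

\begin{lemma}\label{lem:r}
Let $\zeta$ be a grading and $\{f,h,e\}$ an $\fsl_2$-triple with $e\in\fu$.
\begin{enumerate}
\item We have $r(e)\leq B(\zeta,\zeta)$, with equality only if $\zeta$ is conjugate to $h/2$.
\item If $h\in\fp$, then $r(e)\leq\frac12B(\zeta,h)\leq B(\zeta,\zeta)$.
\item If $e'\in\overline{Ge}\setminus Ge$, then $r(e')<r(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $U$ so that $f=e^*$, and let $\tilde\zeta$ be the Hermitian $P$-conjugate of $\zeta$. Since $B(h,h)=2|e|^2$, formula \eqref{point} and the Cauchy--Schwarz inequality give
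\[
r(e)\leq\tfrac12B(\tilde\zeta,h)\leq\sqrt{r(e)B(\zeta,\zeta)}.
\]
This proves (1) and (2). For (3), apply (1) to $e'$ and the grading $h/2$, for which $G\fu=\overline{Ge}$, and recall that the conjugacy class of $h$ determines that of $e$.
\end{proof}

\subsection{Adapted gradings}\label{sec:adapted}
Let $x=x_s+x_n$ be the Jordan decomposition of $x\in\fg$. The following notion extends the good gradings of Elashvili and Kac \cite{EK}.

\begin{definition}
A grading $\zeta$ with eigenvalues in $\frac12\Z$ is {\bf adapted} to $x$ if $x_s\in\fc$, $x_n\in\fu$ and $\dim\fg^x=\dim\fp-\dim\fu$.
\end{definition}

Let $\fl=\fg^{x_s}$, let $\fz$ be its centre, and put $\fz^\circ=\{\lambda\in\fz:\fg^\lambda=\fl\}$. This is the complement of finitely many hyperplanes in $\fz$. If $\zeta$ is adapted to $x$, then $\fz\subset\fc$, and we put
\[
\fr=\fz\oplus\fu\subset\fq,\qquad k=\dim\fp-\dim\fu.
\]
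We call $y\in G\fr$ {\bf generic} if $\dim\fg^y=k$.

\begin{lemma}\label{lem:gen}
Let $\zeta$ be adapted to $x$, and let $\lambda\in\fz$.
\begin{enumerate}
\item The generic elements of $\lambda+\fu$ form one open $P$-orbit. They satisfy $\fg^y\subset\fp$.
\item For generic $y$, only finitely many $gP\in G/P$ satisfy $y\in g\fr$.
\item If $\{f,h,e\}$ is an $\fsl_2$-triple with $e\in\fu$ generic, then $h\in\fp$. The number $r_\zeta=\frac12B(\zeta,h)$ does not depend on the triple.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $P$ preserves $\lambda+\fu$, so $\dim\fg^y\geq\dim\fp^y\geq k$ for $y\in\lambda+\fu$. If equality holds, then $\fg^y\subset\fp$ and $Py$ is the open orbit. It remains to prove existence. Genericity is open in $\fr$ and invariant under scaling, so it suffices to treat $\lambda=0$, and we may assume $x_s\neq0$. We argue as in \cite{BK}. The closed irreducible set $G(\C x_s\oplus\fu)$ is the closure of $\C^*Gx$ and has dimension $\dim Gx+1$. A nonconstant homogeneous invariant polynomial not vanishing at $x$ cuts out $G\fu$ in it. So $\dim G\fu=\dim Gx$. As $G\fu$ is a finite union of orbits, it contains a generic element.

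(2) If $g^{-1}y\in\lambda+\fu$, then $\lambda$ is conjugate to $y_s$, which leaves finitely many $\lambda$. For each of them the points $gP$ form one $G^y$-orbit by (1), and the identity component of $G^y$ fixes them.

(3) We have $[h,e]\in\fu=[\fp,e]$, so $h\in\fp+\fg^e=\fp$. Two triples with the same $e$ are conjugate under the identity component of $G^e$, which lies in $P$. Together with (1), this shows that all the triples in question are $P$-conjugate.
\end{proof}

The proof shows that the orbit of a generic $e\in\fu$ depends only on $x$: it is dense in the set of nilpotent elements of $\overline{\C^*Gx}$.

\begin{definition}
The {\bf Toledo rank} $\rk(x)$ is the least value of $r_\zeta$ over the gradings $\zeta$ adapted to $x$.
\end{definition}

The numbers $r_\zeta$ are nonnegative and lie in $\frac14\Z$, and adapted gradings exist by the next proposition. So the minimum is attained. The set $G(\fz^\circ+x_n)$ is the {\bf Jordan class} of $x$. Jordan classes are constructible, stable under scaling and finite in number. The function $\rk$ is constant on each of them.

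Given a real form of $\fg$, let $\fg=\mathfrak h\oplus\fm$ be its complexified Cartan decomposition and let $\fa\subset\fm$ be a real Cartan subspace. Let $\zeta_\R\in\fa$ be the element on which all simple restricted roots equal $1$.

\begin{proposition}\label{prop:rank}
\begin{enumerate}
\item Every $x\in\fg$ has an adapted grading, and $\rk(x)\leq R$. If $x\in\fm$, then $\rk(x)\leq B(\zeta_\R,\zeta_\R)$.
\item Let $\zeta$ be adapted to $x$ and let $e\in\fu$ be generic. Then $\rk(x)\geq r(e)$. If $e\in\fg_1$, then $\rk(x)=r_\zeta=r(e)$.
\item If $x$ is nilpotent, then $\rk(x)=r(x)$. For $\fsl_l\C$ the formula of Example \ref{ex:sl} holds.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $x\in\fm$. By \cite{KR} we may assume $x_s\in\fa\otimes\C$, and $x_n$ belongs to a triple $\{f_n,h_n,x_n\}\subset\fl$ with $f_n\in\fm$. In $\fl$, the element $h_n$ is conjugate to $x_n+f_n\in\fm$, hence to an element of $\fa$. After conjugation we therefore have $x_s\in\fa\otimes\C$ and $h_n\in\fa$. For an arbitrary $x\in\fg$ the same holds with $\fa$ the real span of the coroots, and the argument below applies with $\zp$ in place of $\zeta_\R$.

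Choose simple roots of $\fa$ such that a subset $\Theta$ is a basis for the roots in $\fl$, and $\alpha(h_n)\geq0$ for $\alpha\in\Theta$. Then $\alpha(h_n)\leq2$ for $\alpha\in\Theta$. Otherwise, by the representation theory of $\fsl_2$, the root space of $\alpha$ would lie in $[x_n,\mathfrak n]\subset[\mathfrak n,\mathfrak n]$, where $\mathfrak n$ is the sum of the positive root spaces.

Define $\zeta\in\fa$ by $\alpha(\zeta)=\alpha(h_n)/2$ on $\Theta$, and $\alpha(\zeta)=1$ on the other simple roots. Roots outside $\fl$ satisfy $|\alpha(\zeta)|\geq1$, and $\zeta$ acts on $\fl$ as $h_n/2$. So $\dim\fg^x=\dim\fl^{x_n}=\dim\fg_0+\dim\fg_{1/2}$, and $\zeta$ is adapted to $x$. Both $\zeta_\R\pm\zeta$ are dominant, so Lemma \ref{lem:r} gives $r_\zeta\leq B(\zeta,\zeta)\leq B(\zeta_\R,\zeta_\R)$.

(2) The inequality follows from Lemma \ref{lem:r}(2). If $e\in\fg_1$, then $\zeta-h/2\in\fg^e$ is orthogonal to $h\in[e,\fg]$, so $r_\zeta=r(e)$.

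(3) For nilpotent $x$, apply (2) to the grading $h/2$. Now let $x\in\fsl_l\C$. Order the roots $\lambda_1,\lambda_2,\dots$ of its minimal polynomial, with multiplicity, so that the $i$-th invariant factor has roots $\lambda_1,\dots,\lambda_{l_i}$. There is a basis $(v_{ij})_{1\leq j\leq l_i}$ in which $x=\lambda+e$, where $\lambda v_{ij}=\lambda_jv_{ij}$, $ev_{ij}=v_{i,j+1}$ and $v_{i,l_i+1}=0$. Let $\zeta$ be the traceless part of $v_{ij}\mapsto jv_{ij}$. The spaces $\fg^x$, $\fg^e$ and $\fg_0$ all have dimension $\sum_{i,i'}\min(l_i,l_{i'})-1$. Moreover $x_s$ is $P$-conjugate to $\lambda\in\fc$, and $x_n\in\fu$. So (2) applies to a conjugate of $x$, and $r(e)=\sum_i(l_i^3-l_i)/12$ for the trace form.
\end{proof}

\subsection{A polynomial covariant}
We first construct a second adapted grading.

\begin{lemma}\label{lem:aut}
Let $\ft$ be the Lie algebra of a maximal torus of $G^x$. There is an automorphism $\vartheta$ of $\fg$ with $\vartheta x=-x$ and $\vartheta|_\ft=-1$.
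\end{lemma}
\begin{proof}
We have $x_s\in\ft$. Let $L$ be the centralizer of $\ft$ in $G$, and choose a triple $\{f_n,h_n,x_n\}$ in its Lie algebra. Let $\theta$ be a Chevalley involution equal to $-1$ on a Cartan subalgebra containing $\ft$ and $h_n$. The nilpotent elements $-\theta x_n$ and $f_n$ of $\operatorname{Lie}L$ have the same neutral element $-h_n$. So $-\theta x_n$ is $L$-conjugate to $f_n$, and hence to $x_n$. Composing $\theta$ with an element of $L$ gives $\vartheta$.
\end{proof}

Let $\zeta_+=\zeta$ be adapted to $x$. Then $\zeta_-=\vartheta\zeta$ is also adapted to $x$, and $r_{\zeta_-}=r_\zeta$. We denote the associated objects by $P_\pm$, $\fr_\pm$, $V_\pm$ and $v_\pm$, using the same $N$ for both. A {\bf flag} of $y\in\fg$ is a line $g\C v_\pm\subset V_\pm$ such that $y\in g\fr_\pm$. By Lemma \ref{lem:gen}(2), a generic element has finitely many flags.

\begin{proposition}\label{prop:cov}
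There are an integer $m\geq1$ and a $P$-equivariant polynomial map
\[
F:\fr\longrightarrow\Sym^{2m}(V_+\oplus V_-),
\]
homogeneous of degree $2mNr_\zeta$, such that for every generic $y\in\fr$ the vector $F(y)$ is nonzero and spans a product of $2m$ flags of $y$.
\end{proposition}
\begin{proof}
The algebra $\fg^x\subset\fp_+\cap\fp_-$ acts on the product $v_+v_-$ by the character $NB(\zeta+\vartheta\zeta,\cdot)$, which vanishes on $\ft$. So the identity component $(G^x)^0$ fixes $v_+v_-$. Let $m$ be its index in $G^x$. The vector
\[
w=\prod_{g\in G^x/(G^x)^0}g(v_+v_-)
\]
is nonzero and fixed by $G^x$.

Let $Y=G\times_P\fr$, with its projections $\pi:Y\to\fg$ and $\lambda:Y\to\fz$. Let $Y^\circ\subset Y$ be the open set where $\pi$ is generic. By Lemma \ref{lem:gen}(1), the map $(g,\lambda)\mapsto[g,\lambda+x_n]$ identifies $G/(P\cap G^x)\times\fz^\circ$ with $Y^\circ\cap\lambda^{-1}(\fz^\circ)$. On this set define $F_0[g,\lambda+x_n]=gw$. We extend a multiple of $F_0$ first to $Y^\circ$ and then to $Y$.

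Consider the pairs $(y,\ell)$, where $y\in Y^\circ$ and the line $\ell$ is a product of $2m$ flags of $\pi(y)$. They form a variety which is proper over $Y^\circ$ with finite fibres, and which contains the graph of $[F_0]$. By Zariski's main theorem, $[F_0]$ extends to a morphism on the smooth variety $Y^\circ$, and its values are still products of flags. Thus $F_0$ is a rational section of a line subbundle of the trivial bundle on $Y^\circ$. Its divisor lies over the hyperplanes of $\fz\setminus\fz^\circ$. The preimage in $Y^\circ$ of such a hyperplane is reduced and irreducible, and it is defined by a linear form in $\lambda$. Multiplying $F_0$ by suitable integer powers of these forms gives a $G$-equivariant map $F$ which is regular and nowhere zero on $Y^\circ$.

The map $(\pi,\lambda):Y\to\fg\times\fz$ is proper. Let $Z$ be its image and let $Y\to\widetilde Z\to Z$ be the Stein factorization, so that $\widetilde Z$ is normal. By Lemma \ref{lem:gen}(2), $Y^\circ$ is identified with an open subset of $\widetilde Z$. Each fibre of $Z\to\fz$ is a finite union of adjoint orbits, and the generic one is dense. Adjoint orbits have even dimension, so $\widetilde Z\setminus Y^\circ$ has codimension at least $2$. Hence $F$ extends to $\widetilde Z$, and therefore to $Y$. The required map is its restriction to $\fr$.

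It remains to find the degree. For $y\in Y^\circ$, the line $[F(ty)]$ stays in a finite set as $t$ ranges over $\C^*$, so it is constant. As $F(ty)\neq0$, we get $F(ty)=t^dF(y)$, and $d$ is independent of $y$ by continuity. Take a triple $\{f,h,e\}$ with $e\in\fu$ generic. Since $h\in\fp$, equivariance gives $hF(e)=2dF(e)$. If $g\C v_\pm$ is a flag of $e$, then Lemma \ref{lem:gen}(3), applied to $g^{-1}e$, shows that $h$ acts on it by $NB(\zeta_\pm,g^{-1}h)=2Nr_\zeta$. Hence $d=2mNr_\zeta$.
\end{proof}

\section{Higgs bundles and the energy defect}

\subsection{Moduli spaces and restriction to a curve}\label{sec:restr}
We use the following facts from \cite{Hi,Si1,Si2}. The space $\cM(X)$ has a Dolbeault and a Betti algebraic structure, with the same classical topology. Both are functorial in $X$. The action $t\cdot(E,\varphi)=(E,t\varphi)$ is algebraic for the Dolbeault structure, and its fixed points are the Hodge bundles. The function $\cE$ is continuous. For a curve $C$, the Hitchin map $\cH:\cM(C)\to\cB=\bigoplus_iH^0(K_C^{d_i})$ is proper and $\C^*$-equivariant. The function $\sigma$ is the pull-back of a continuous function on $\cB$ with $\sigma(t\cdot b)=|t|^2\sigma(b)$.

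\begin{definition}
A subset of $\cM(C)$ is {\bf admissible} if it is $\C^*$-invariant and Zariski closed for both algebraic structures.
\end{definition}

Connected components of admissible subsets are admissible. If $n=1$, put $C=X$ and $\nu=1$. Otherwise let $C\subset X$ be a general complete intersection of divisors in high multiples of $H$, of class $\nu H^{n-1}$ and genus at least $2$. Then $\pi_1(C)\to\pi_1(X)$ is onto. By the Mehta--Ramanathan theorem \cite{MR}, we may assume that
\[
W=\Omega^1_X|_C\quad\text{has maximal slope }\nu\mu.
\]
A Higgs field $\varphi$ on $X$ restricts to a section $\phi\in H^0(C,E(\fg)\otimes W)$. Its image $\varphi_C\in H^0(C,E(\fg)\otimes K_C)$ is the Higgs field of the restricted Higgs bundle.

\begin{lemma}\label{lem:restr}
Restriction is a $\C^*$-equivariant homeomorphism of $\cM(X)$ onto an admissible subset of $\cM(C)$. It multiplies $\cE$, $\sigma$ and $\delta$ by $\nu$.
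\end{lemma}
\begin{proof}
On the Betti side restriction is a closed embedding. On the Dolbeault side its image is constructible and closed in the classical topology, hence Zariski closed.

Harmonic metrics restrict to harmonic metrics. The form $B(\varphi\wedge\varphi^*)$ is closed, since $\varphi$ is closed for the Chern connection. The form $\sum\lambda_j\wedge\bar\lambda_j$ is continuous on $X$. On a smooth projective generically finite cover of $X$ the $\lambda_j$ become single-valued and bounded, hence holomorphic and closed. Pushing forward shows that $\sum\lambda_j\wedge\bar\lambda_j$ is closed as a current. So the integrals of both forms over $C$ depend only on the class of $C$.
\end{proof}

In particular $\varphi$ is nilpotent if and only if $\varphi_C$ is, since both conditions mean $\sigma=0$.

\subsection{Parabolic reductions}
Let $(E,\varphi)$ be polystable on the curve $C$. Locally write $\varphi=a\,dz$ and $d\mathrm{v}=\frac i{2\pi}dz\wedge d\bar z$. The Hitchin equation says that the Chern connection has curvature $-[a,a^*]\,dz\wedge d\bar z$. Let $\cL$ be a holomorphic line subbundle of an associated vector bundle, with second fundamental form $\beta\,dz$ and local holomorphic frame $s$. Then
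\begin{equation}\label{CW}
\partial_z\partial_{\bar z}\log|s|^2=\frac{\langle[a,a^*]s,s\rangle}{|s|^2}+|\beta|^2,
\end{equation}
and the integral of this expression against $d\mathrm{v}$ is $-\deg\cL$.

By a {\bf cover} we mean a finite morphism $p:\widehat C\to C$ from a smooth connected curve. For a grading $\zeta$ and a reduction $E_P$ of $p^*E$ to $P$, put
\[
\deg_\zeta E_P=\frac{\deg E_P(\C v)}{N\deg p}.
\]
The reduction and the metric determine a Hermitian grading in each fibre of $p^*E(\fg)$. We denote the resulting smooth section by $\tilde\zeta$.

\begin{lemma}\label{lem:CW}
If $p^*\varphi$ takes values in $E_P(\fq)$, then $\delta(E,\varphi)\leq-\deg_\zeta E_P$. If equality holds, then $\tilde\zeta$ is parallel, $a=a_0+a_1$ for this grading, and $a_0$ commutes with $a_0^*$, $a_1$ and $a_1^*$.
\end{lemma}
\begin{proof}
Apply \eqref{CW} on $\widehat C$ to $E_P(\C v)\subset p^*E(V)$, and use \eqref{weight} and \eqref{point}. This gives the inequality. Equality forces $\beta=0$ and $a=a_0+a_1$. Then $\tilde\zeta$ is parallel, so it commutes with the curvature. Thus the degree one part $[a_1,a_0^*]$ of $[a,a^*]$ vanishes. As $\ad a_0$ is a normal operator, $[a_0,a_1]=0$ as well.
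\end{proof}

For a Hodge bundle with grading $\zeta$, the section $\tilde\zeta$ is parallel and $a=a_1$. The same computation then gives $\delta=\cE=-\deg_\zeta E$. This is the identity $|\tau|=B(\gamma,\gamma)\delta$ of the introduction.

We also need a form of Simpson's main estimate. Fix a conformal metric on $C$. At a maximum of $|\varphi|$, formula \eqref{CW} with $s=a$ gives $|[\varphi,\varphi^*]|\leq c_1|\varphi|$. Together with \eqref{henrici}, this yields
\begin{equation}\label{sup}
\sup|\varphi|\leq\sup|\varphi|_\spn+c_2,
\end{equation}
where $c_1$ and $c_2$ depend only on $G$ and the conformal metric.

\subsection{Hyperk\"ahler strata}
Let $M<G$ be a reductive subgroup, possibly disconnected, conjugated so that $M\cap U$ is maximal compact in it. Let $\cS_M$ be the moduli space of solutions of the Hitchin equations on $C$ for $M\cap U$ whose stabilizer is the centre of $M\cap U$. Hitchin's quotient construction \cite{Hi}, see also \cite{Fu}, has the following properties.
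\begin{itemize}
\item The $L^2$-metric makes $\cS_M$ a hyperk\"ahler manifold, with Dolbeault complex structure $I$ and Betti complex structure $J$.
\item The group $\C^*$ acts $I$-holomorphically, and the $I$-holomorphic symplectic form $\Omega$, whose real part is $\omega_J$, satisfies $t^*\Omega=t\Omega$.
\item After scaling the metric by a constant, the vector field $\xi$ with flow $q\mapsto e^u\cdot q$, $u\in\R$, is the gradient of $\cE$.
\end{itemize}
Extension of structure group $\iota:\cS_M\to\cM(C)$ is $\C^*$-equivariant and holomorphic for both structures. We keep the names $\cE$ and $\cH$ for their pull-backs by $\iota$. The next lemma uses a familiar argument on trianalytic sets, compare \cite{Fu,Ve}.

\begin{lemma}\label{lem:strata}
Let $\cN\subset\cM(C)$ be admissible and $q\in\cN$. For some $M$ there is a $\C^*$-invariant hyperk\"ahler submanifold $\cS\subset\cS_M$ with $q\in\iota(\cS)\subset\cN$.
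\end{lemma}
\begin{proof}
Let $M$ be the Zariski closure of the monodromy of $q$, so that $q$ lifts to $\cS_M$. The set $Z_0=\iota^{-1}(\cN)$ is $\C^*$-invariant and analytic for $I$ and for $J$. The regular points of a complex analytic set are exactly those near which it is a smooth real submanifold. So the singular locus $Z_1$ of $Z_0$ is the same for $I$ and $J$, and it has the same properties as $Z_0$. Continuing, we find $j$ such that the lift of $q$ lies in $\cS=Z_j\setminus Z_{j+1}$. The tangent spaces of $\cS$ are stable under $I$ and $J$, so $\cS$ is hyperk\"ahler.
\end{proof}

The Poisson bracket of a symplectic submanifold is not the restriction of the ambient bracket, so the following statement needs a proof. Integrability over higher-dimensional bases was studied by Arapura \cite{Ar}; here we use a growth argument.

\begin{lemma}\label{lem:poisson}
The components of $\cH$ Poisson commute on $(\cS,\Omega)$.
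\end{lemma}
\begin{proof}
A component $\alpha$ of weight $k$ is a linear form on $H^0(K_C^k)$ evaluated on $Q(\varphi)$, where $Q$ is an invariant polynomial of degree $k$. Its derivative along a tangent vector $(\dot A,\dot\varphi)$ is at most a constant times $\sup|\varphi|^{k-1}\|\dot\varphi\|_{L^2}$. Fix $q\in\cS$. By \eqref{sup}, the norm of $d\alpha$ at $t\cdot q$ is $O(t^{k-1})$ as $t\to+\infty$. If $\alpha'$ has weight $k'$, then
\[
|\{\alpha,\alpha'\}(t\cdot q)|\leq \mathrm{const}\cdot|d\alpha|\,|d\alpha'|=O(t^{k+k'-2}).
\]
But $t^*\Omega=t\Omega$, so $\{\alpha,\alpha'\}$ is homogeneous of weight $k+k'-1$. It therefore vanishes.
\end{proof}

\section{The maximum principle}

\begin{theorem}\label{thm:max}
Let $\cN\subset\cM(C)$ be admissible and $b\in\cH(\cN)$. For $s>0$ put
\[
D(s)=\max\{\delta(q):q\in\cN,\ \cH(q)=\sqrt s\cdot b\}.
\]
Then $D$ is convex and nonincreasing. The corresponding minimum is concave and nondecreasing.
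\end{theorem}

We first deduce Theorem B.

\begin{corollary}\label{cor:max}
On a nonempty admissible subset, $\delta$ attains its supremum and its infimum at Hodge bundles. In particular this holds on each connected component of $\cM(X)$.
\end{corollary}
\begin{proof}
Let $q\in\cN$ and $b=\cH(q)$. Then $\delta(q)\leq D(1)\leq D(s)$ for $s\leq1$. By properness of $\cH$, points realizing $D(s)$ accumulate in $\cN\cap\cH^{-1}(0)$ as $s\to0$. So $\delta(q)$ is at most the maximum of $\cE$ on this compact $\C^*$-invariant set. At a point realizing that maximum we have $|\xi|^2=d\cE(\xi)=0$, so the point is fixed by $\C^*$. The infimum is treated in the same way. The last assertion follows from Lemma \ref{lem:restr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
We begin with a computation on a manifold $\cS$ as in Lemma \ref{lem:strata}. The field $\xi$ is tangent to $\cS$, so it is the gradient of $\cE|_\cS$. The endomorphism $A=\nabla\xi$ is the Hessian of $\cE$. It is symmetric, and it commutes with $I$ because the flow of $\xi$ is holomorphic. The identity $L_\xi\omega_J=\omega_J$ reads $JA+AJ=J$, whence
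\[
\langle A\xi,\xi\rangle+\langle AJ\xi,J\xi\rangle=|\xi|^2.
\]
Put $f(s)=\cE(\sqrt s\cdot q)$. Then $2sf'=|\xi|^2$ and $(2s\partial_s)^2f=2\langle A\xi,\xi\rangle$. Therefore
\begin{equation}\label{levi}
4s^2f''(s)=-2\langle AJ\xi,J\xi\rangle=-\operatorname{Lev}\cE(J\xi),
\end{equation}
where $\operatorname{Lev}\psi(\eta)=\operatorname{Hess}\psi(\eta,\eta)+\operatorname{Hess}\psi(I\eta,I\eta)$ is the Levi form.

Suppose now that $\sqrt s\cdot q$ is a local maximum on $\cS$ of $\cE-\psi\circ\cH$, for a smooth real function $\psi$ on $\cB$. At this point $d\cE=\operatorname{Re}d\alpha$, where $\alpha$ is a linear combination of components of $\cH$. Hence $\Omega(J\xi,\cdot)=-d\alpha$ there, and Lemma \ref{lem:poisson} gives $d\cH(J\xi)=0$. Since $\cH$ is holomorphic, the Levi form of $\psi\circ\cH$ vanishes on $J\xi$. Maximality then gives $\operatorname{Lev}\cE(J\xi)\leq0$, so $f''(s)\geq0$ by \eqref{levi}.

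Fix a Hermitian norm on $\cB$ and a compact interval in $(0,\infty)$. For $s$ in this interval and $\epsilon>0$, define
\[
M_\epsilon(s)=\max\big\{\cE(\sqrt s\cdot q)-\epsilon^{-1}|\cH(q)-b|^2\ :\ q\in\cN,\ |\cH(q)-b|\leq1\big\}.
\]
The maximum is over a compact set, so $M_\epsilon$ is continuous. For small $\epsilon$, uniformly in $s$, it is attained at a point $q$ with $|\cH(q)-b|<1$. Choose $\cS$ through $q$ by Lemma \ref{lem:strata}, and apply the previous paragraph. We find that at each $s$ the function $M_\epsilon$ is touched from below by a smooth function with nonnegative second derivative there. So for $\kappa>0$, no sum of $M_\epsilon+\kappa s^2$ and an affine function has an interior local maximum. Hence $M_\epsilon$ is convex. As $\epsilon\to0$, it converges pointwise to $D(s)+s\sigma(b)$, so $D$ is convex.

Finally, $\delta$ is bounded on $\cM(C)$ by Theorem \ref{thm:curve} below, whose proof does not use this section. A bounded convex function on $(0,\infty)$ is nonincreasing. For the minimum, add the penalty instead of subtracting it, and reverse the inequalities.
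\end{proof}

\section{Arakelov--Milnor inequalities}

\subsection{Curves}
Let $C$ have genus $g\geq2$. Outside a finite subset of $C$, a Higgs field takes its values in a single Jordan class, so $\rk(\varphi)$ is well defined.

\begin{theorem}\label{thm:curve}
Every $(E,\varphi)\in\cM(C)$ satisfies $0\leq\delta(E,\varphi)\leq\rk(\varphi)(2g-2)\leq R(2g-2)$.
\end{theorem}

\begin{corollary}\label{cor:real}
The maximum of $\delta$ on reductive representations into a real form $G^\R$ is $B(\zeta_\R,\zeta_\R)(2g-2)$.
\end{corollary}
\begin{proof}
The Higgs field takes values in $\fm$, so the bound follows from Proposition \ref{prop:rank}(1). If $G^\R$ is noncompact, then $2\zeta_\R$ is the neutral element of a real $\fsl_2$-triple \cite{KR}. A lift of the uniformizing representation into the corresponding subgroup attains the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
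The outer inequalities are \eqref{henrici} and Proposition \ref{prop:rank}(1). Let $x\neq0$ represent the general Jordan class of $\varphi$, and choose an adapted grading with $r_\zeta=\rk(x)$. The points of $E(G/P)$ at which $\varphi$ lies in the corresponding conjugate of $\fr$ form a projective variety surjecting onto $C$. Normalizing a curve in it which dominates $C$, we obtain a cover $p$ and a reduction $E_P$ of $p^*E$ such that $p^*\varphi$ takes values in $E_P(\fr)$.

Put $d=2mNr_\zeta$. By Proposition \ref{prop:cov}, $F(p^*\varphi)$ is a nonzero holomorphic section of
\[
p^*\big(E(\Sym^{2m}(V_+\oplus V_-))\otimes K_C^d\big).
\]
At a general point it spans a product of $2m$ flags of $\varphi$. After enlarging the cover, these flags are the fibres of line subbundles $\cL_1,\dots,\cL_{2m}$ of the bundles $p^*E(V_\pm)$. Multiplication embeds $\bigotimes\cL_i$ as a subbundle of the symmetric power. So $F(p^*\varphi)$ is a nonzero section of $\bigotimes\cL_i\otimes p^*K_C^d$. Each $\cL_i$ defines a reduction to $P_+$ or $P_-$ to which Lemma \ref{lem:CW} applies. Therefore
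\begin{equation}\label{chain}
2mN\,\delta(E,\varphi)\leq-\frac1{\deg p}\sum_i\deg\cL_i\leq d\,(2g-2),
\end{equation}
which is the desired inequality.
\end{proof}

We can now fix the topological type. Let $T<G$ be a maximal torus, and identify $\pi_1(G)$ with the cocharacter lattice modulo the coroot lattice.

\begin{theorem}\label{thm:type}
Let $G$ be simple and $c\in\pi_1(G)$. The maximum of $\delta$ on polystable Higgs bundles of type $c$ over $C$ is $R(2g-2)-B(\zp,\varpi_c)$.
\end{theorem}
\begin{proof}
These Higgs bundles form a union of connected components of $\cM(C)$. By Corollary \ref{cor:max}, it suffices to prove the upper bound for nilpotent $\varphi$.

Suppose that $\varphi$ is generically regular. It lies in a unique Borel reduction, whose degree is a cocharacter $d$ of class $c$. All simple root components of $\varphi$ are nonzero, so $d+(2g-2)\zp$ is dominant. It has class $c$, because $2\zp$ lies in the coroot lattice. Hence it is the sum of $\varpi_c$ and some positive coroots. Lemma \ref{lem:CW} gives
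\[
\delta\leq-B(\zp,d)\leq R(2g-2)-B(\zp,\varpi_c).
\]

Otherwise $\varphi$ lies in the closure of the subregular nilpotent orbit $Ge$, and $\delta\leq r(e)(2g-2)$ by Theorem \ref{thm:curve} and Lemma \ref{lem:r}(3). So it suffices to check that $R-r(e)\geq B(\zp,\varpi)$ for every minuscule coweight $\varpi$. This is done in the following table. It uses the subregular orbits listed in \cite{CM} and the Euclidean form in the usual coordinates for each root system.
\[
\begin{array}{c|c|c|c}
\text{type}&Ge&R-r(e)&B(\zp,\varpi)\\\hline
A_{l-1}&(l-1,1)&l(l-1)/4&k(l-k)/2\\
B_l&(2l-1,1,1)&l^2&l\\
C_l&(2l-2,2)&l(l-1)&l^2/4\\
D_l&(2l-3,3)&l(l-2)&l-1,\ \ l(l-1)/4\\
E_6&E_6(a_1)&36&8\\
E_7&E_7(a_1)&84&27/2
\end{array}
\]

To attain the bound, take $z\in C$ and the $T$-bundle $E_T=(K_C^{-1/2})^{2\zp}\otimes\mathcal O(z)^{\varpi_c}$. For each simple root $\alpha$ we have $E_T(\fg_\alpha)\otimes K_C=\mathcal O(\alpha(\varpi_c)z)$. Let $\varphi$ be the sum of the canonical sections. The degree $d=\varpi_c-(2g-2)\zp$ is strictly antidominant, so it pairs positively with every nonzero antidominant element. This is the stability condition for the Hodge bundle $(E_T,\varphi)$, see \cite[\S4.2]{BCGT}. Its defect is $-B(\zp,d)$.
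\end{proof}

\subsection{Arbitrary dimension}
We return to the notation $C\subset X$, $W$, $\nu$ and $\phi$ of \S\ref{sec:restr}. We use the following result of Kempf and of Ramanan and Ramanathan \cite{Ke,RR}, valid over algebraically closed fields of characteristic zero. Let $y\neq0$ be a vector in a $G$-module which has only weights $\geq1$ for some grading. Then there is such a grading $\zeta$ with $B(\zeta,\zeta)$ minimal. Moreover, let $y_1$ be the weight one part of $y$. Then, for some $N>0$, there is a polynomial on the weight one space which is nonzero at $y_1$ and is a relative invariant of $G^\zeta$ with character $NB(\zeta,\cdot)$. Evaluating on $\exp(t\zeta)$ shows that such a polynomial is homogeneous of degree $NB(\zeta,\zeta)$.

\begin{proposition}\label{prop:nil}
Let $(E,\varphi)\in\cM(X)$, with $\varphi\neq0$ nilpotent. Then $0<\delta\leq R\mu$. If equality holds, then $\phi(w)$ is a regular element of $\fg$ for some $w\in T_X|_C$.
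\end{proposition}
\begin{proof}
We have $\delta=\cE>0$. Over the algebraic closure of $\C(C)$, the section $\phi$ is a nonzero $n$-tuple of commuting nilpotent elements. It lies in the nilradical of a Borel subalgebra, so it has weights $\geq1$ for a conjugate of $\zp$. Let $\zeta$ be a minimal grading as above; then $B(\zeta,\zeta)\leq R$. On some cover $p$ we obtain a reduction $E_P$ with $p^*\phi\in H^0(E_P(\fu)\otimes p^*W)$.

Put $d=NB(\zeta,\zeta)$. The relative invariants on $\fg_1\otimes\C^n$ with character $NB(\zeta,\cdot)$ form a $\mathrm{GL}_n\C$-module. Evaluating all of them on the weight one part of $p^*\phi$ gives a nonzero section of $E_P(\C v)\otimes p^*W'$, where $W'$ is a sum of direct summands of $W^{\otimes d}$. In characteristic zero, the maximal slope is additive under tensor products and is multiplied by $\deg p$ under pull-back. Hence $-\deg_\zeta E_P\leq B(\zeta,\zeta)\nu\mu$. Lemmas \ref{lem:restr} and \ref{lem:CW} now give $0<\delta\leq B(\zeta,\zeta)\mu$. So $\mu>0$ and $\delta\leq R\mu$.

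Suppose that the component of $\phi$ along a simple root $\alpha$ of the above Borel subalgebra vanishes. Then $\phi$ also has weights $\geq1$ for the shorter grading $\zp-\varpi_\alpha$, where $\varpi_\alpha$ is the fundamental coweight, and the inequality is strict. So in the equality case all simple root components are nonzero, and $\phi(w)$ is regular for general $w$.
\end{proof}

\begin{theorem}\label{thm:dim}
Every $(E,\varphi)\in\cM(X)$ satisfies $0\leq\delta(E,\varphi)\leq R\max(\mu,0)$.
\end{theorem}
\begin{proof}
Hodge bundles have nilpotent Higgs fields, so they satisfy these bounds by Proposition \ref{prop:nil}. Corollary \ref{cor:max} extends the bounds to all of $\cM(X)$.
\end{proof}

\section{Rigidity results for maximal Higgs bundles}

\subsection{Curves}
Let $\{e^*,h,e\}$ be an $\fsl_2$-triple. Denote by $S<G$ the connected subgroup with Lie algebra $i\R h\oplus\{ce+\bar ce^*:c\in\C\}$. It is isomorphic to $\PSL_2\R$ or $\mathrm{SL}_2\R$, and it commutes with the compact group $U^e=U\cap G^e$.

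\begin{theorem}\label{thm:rigcurve}
Let $(E,\varphi)\in\cM(C)$ with $\varphi\neq0$. Then $\delta=\rk(\varphi)(2g-2)$ if and only if, for some such triple, $\rho$ is conjugate to the product of a lift $\rho_u:\pi_1(C)\to S$ of the uniformizing representation and a representation into $U^e$.
\end{theorem}
\begin{proof}
Such a product gives a Hodge bundle with Higgs field $e$ and energy $r(e)(2g-2)$. Conversely, assume that equality holds.

We first show that $\varphi$ is nilpotent. Equality holds in \eqref{chain}, hence in Lemma \ref{lem:CW} for $\cL_1$. So $a_1$ is the nilpotent part of $a$ at each point, it is holomorphic, and $[a,a^*]=[a_1,a_1^*]$. By uniqueness of the Jordan decomposition, it descends to a Higgs field $\varphi_n$ on $C$. This field solves the Hitchin equation for the same metric, and $\delta(E,\varphi_n)=\delta(E,\varphi)$. With $x$ as in the proof of Theorem \ref{thm:curve}, that theorem gives $\rk(x)\leq r(x_n)$.

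Let $e'\in\fu$ be generic, so that $x_n\in\overline{Ge'}$. If $x_s\neq0$, then the nilpotent operator $\ad x_n$ has a kernel on $\fl^\perp\neq0$. Thus $\dim\fg^{x_n}>\dim\fg^x=\dim\fg^{e'}$. Lemma \ref{lem:r}(3) and Proposition \ref{prop:rank}(2) then give $r(x_n)<r(e')\leq\rk(x)$, a contradiction. So $x$ is nilpotent.

The rest is the Schwarz lemma argument of \cite{Li,BCGT}. Put $r=r(x)$. At a general point, $a$ has weights $\geq1$ for a Hermitian grading $\zeta$ with $B(\zeta,\zeta)=r$. By \eqref{point},
\[
|a|^2\leq B(\zeta,[a,a^*])\leq\sqrt r\,|[a,a^*]|.
\]
Let $\cL\subset E(\fg)$ be the line subbundle generated by $\varphi$. Formula \eqref{CW} gives
\[
2g-2\geq-\deg\cL=\int_C\Big(\frac{|[a,a^*]|^2}{|a|^2}+|\beta|^2\Big)d\mathrm{v}\geq\frac{\delta}r=2g-2.
\]
So $\varphi$ has no zeros, $\cL$ is parallel, $[\zeta,a]=a$, and $[a,a^*]$ is a positive multiple of $\zeta$. A multiple $e$ of $a$ therefore lies in a triple $\{e^*,h,e\}$. The Chern connection reduces to the stabilizer $\exp(i\R h)U^e$ of $\C e$ in $U$, and the flat connection reduces to $SU^e$.

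The harmonic map takes values in $S/\exp(i\R h)=\HH^2$ and is a holomorphic immersion. The pulled-back metric descends to the compact curve $C$, so the map is a biholomorphism. Thus the projection of $\rho$ to $\PSL_2\R$ is the uniformizing representation. If $\rho_u$ is a lift of it to $S$, then $\rho_u^{-1}\rho$ is a representation into $U^e$.
\end{proof}

\subsection{Arbitrary dimension}
The defect and the constant $R$ are additive over the simple factors of $\fg$, so it suffices to treat simple groups.

\begin{theorem}\label{thm:rigdim}
Let $G$ be simple and $\mu>0$. A point of $\cM(X)$ has $\delta=R\mu$ if and only if, up to conjugation, $\Ad\circ\rho$ factors through a principal $\PSL_2\R$ and has an equivariant holomorphic map $f:\widetilde X\to\HH^2$ such that $f^*K_{\HH^2}$ has degree $\mu$ on $X$.
\end{theorem}
\begin{proof}
We may assume that $G$ is adjoint. A representation of this kind gives a Hodge bundle with grading $\zp$ and defect $R\deg f^*K_{\HH^2}$. Conversely, assume that $\delta=R\mu$.

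Suppose first that $\phi(w)$ is regular for some $w\in T_X|_C$. We apply Proposition \ref{prop:cov} to a regular semisimple element and the grading $\zp$. Here $\fr$ is a Borel subalgebra, generic means regular, flags correspond to Borel subalgebras, and $r_\zeta=R$. The values of $\phi$ at a point commute, so on a cover $p$ they lie in a Borel reduction.

By Lemma \ref{lem:gen}(1), a Borel subalgebra containing a regular element contains its centralizer. Hence, at a general point $z$, all regular elements of $\phi(T_zX)$ have the same finite set of flags, and these are flags of $\varphi_C(z)$ too. The polynomial $w\mapsto F(\phi(w))$ on $T_zX$ therefore takes its values in a single product of flags. As in the proof of Theorem \ref{thm:curve}, after enlarging the cover we obtain a nonzero section of $\bigotimes\cL_i\otimes p^*\Sym^dW$, where $d=2mNR$. Thus
\[
2mN\nu\delta\leq-\frac1{\deg p}\sum_i\deg\cL_i\leq d\nu\mu,
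\]
and equality holds throughout. By Lemma \ref{lem:CW}, the Borel reduction given by $\cL_1$ comes from a parallel reduction $E_T$ to a maximal torus, and $a=a_0+a_1$ with $[a_0,a_1]=0$.

Let $\Theta$ be the set of simple roots along which $a_1$ is not identically zero, and put $L_\alpha=E_T(\fg_\alpha)$. For $\alpha\in\Theta$, the component $\phi_\alpha:L_\alpha^{-1}\to p^*W$ is nonzero, so $-\deg L_\alpha\leq\nu\mu\deg p$. Let $\zeta_\Theta$ be the orthogonal projection of $\zp$ to the span of the coroots of $\Theta$. Then $B(\zeta_\Theta,\cdot)=\sum_{\alpha\in\Theta} c_\alpha\alpha$, with $c_\alpha>0$ and $\sum c_\alpha=B(\zeta_\Theta,\zeta_\Theta)$. Since $B(\zeta_\Theta,[a,a^*])=|a_1|^2$, we get
\[
R\nu\mu=\nu\delta=-\frac1{\deg p}\sum_{\alpha\in\Theta}c_\alpha\deg L_\alpha\leq B(\zeta_\Theta,\zeta_\Theta)\nu\mu.
\]
So $\Theta$ contains all simple roots, and each $L_\alpha^{-1}$ is a line subbundle of $p^*W$ of maximal slope. From $[a_0,a_1]=0$ we get $a_0=0$. Thus $\varphi_C$ is generically regular nilpotent, and $\varphi$ is nilpotent. The Borel reduction is then unique, so it and $E_T$ are defined on $C$.

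For adjacent simple roots $\alpha$ and $\alpha'$, the component of the equation $[\phi\wedge\phi]=0$ along $\alpha+\alpha'$ reads $\phi_\alpha\wedge\phi_{\alpha'}=0$. The Dynkin diagram is connected, so all the $L_\alpha^{-1}$ are identified with one subbundle $L\subset W$ of degree $\nu\mu$. Hence $(E|_C,\varphi_C)$ is induced, through the principal embedding, from the stable $\PSL_2\C$-Hodge bundle given by the nonzero map $L\to K_C$. As $\pi_1(C)\to\pi_1(X)$ is onto, $\rho$ factors through the principal $\PSL_2\R$. By Lemma \ref{lem:restr}, the corresponding $\PSL_2\C$-Higgs bundle on $X$ is a Hodge bundle. Its period map $f$ satisfies $f^*K_{\HH^2}|_C=L$, as required.

It remains to remove the regularity assumption. By Proposition \ref{prop:nil}, it holds when $\varphi$ is nilpotent. Suppose that $b=\cH(E|_C,\varphi_C)$ is nonzero. By Theorems \ref{thm:max} and \ref{thm:dim}, for each $s\in(0,1]$ there is $q_s\in\cM(X)$ over $\sqrt s\cdot b$ with $\delta(q_s)=R\mu$. Along a sequence $s\to0$, these converge to a point $q_0$ with nilpotent Higgs field and $\delta(q_0)=R\mu$. The Higgs field of $q_0$ is regular on some $w\in T_zX$ with $z\in C$.

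This is an open condition on $\cM(X)$. Indeed, its failure defines a closed $G$-invariant subset of the space of Higgs bundles framed at $z$, and $\cM(X)$ is a good quotient of that space whose closed orbits are the polystable ones \cite{Si2}. So the first part of the proof applies to $q_s$ for some small $s>0$, and shows that its Higgs field is nilpotent. This contradicts $b\neq0$.
\end{proof}

\begin{corollary}
Suppose that $K_X$ is ample and $H=K_X$. Then $\delta\leq R\,K_X^n/n$ on $\cM(X)$. If equality holds at some point, then the universal cover of $X$ has $\HH^2$ as a factor.
\end{corollary}
\begin{proof}
By the Aubin--Yau theorem, $X$ has a K\"ahler--Einstein metric. So $\mu=K_X^n/n$, and an invertible subsheaf of $\Omega^1_X$ of degree $\mu$ is a parallel subbundle. In the equality case, Theorem \ref{thm:rigdim}, applied to a simple factor, provides such a subsheaf. The de Rham decomposition theorem then splits off a complete factor of dimension one and constant negative curvature.
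\end{proof}

\end{document}
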